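\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,times}
\usepackage[margin=1in]{geometry}
\usepackage[inline]{enumitem}
\usepackage{natbib}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\z}{{\bm z}}
\newcommand{\one}{\bm 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{\bf Nonparametric identification of spatial spillover effects under unmeasured confounding and unrestricted interference}
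\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An association between the exposure at one location and the outcome at another can reflect interference or an unmeasured spatial confounder. We show that the two can be separated without a parametric model, an exposure mapping, an instrument or a negative control outcome. Every outcome may depend on every exposure, and neither the law of the confounder nor the dependence among exposures is specified. We assume that the confounder acts locally and that a unit's outcome is informative about its own confounder. On any network with at least three units, spillover effects are then identified for generic confounder laws. The exceptions lie in an algebraic hypersurface if the confounder takes $k\ge3$ values, and in a meagre set if it is continuous. In the first case we give an observable criterion and a closed formula. Two units are not enough, and local effects are not identified in this model. They are identified when the confounder is a generic discrete Markov field on a suitable graph. Finally, we give an estimator from a single network, with an error bound that holds for every fixed configuration of a discrete confounder and needs no mixing condition.
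\end{abstract}

\section{Introduction}

Counties close to large sources of air pollution might have high mortality because emissions travel. They might also have high mortality because emission sources are built in regions that are disadvantaged in unrecorded ways. Reducing emissions helps the neighboring counties only under the first explanation. We ask when observational data can tell the two apart.

The first explanation is known as {\it interference} \citep{hudgens}. Observational studies of interference usually assume that all confounders are measured, and that other units' exposures matter only through a known {\it exposure mapping} \citep{aronow,forastiere}. The second is {\it unmeasured spatial confounding}. It has mostly been studied without interference, by assuming that confounding disappears at fine spatial scales \citep{gilbert,guan,datta} or that the exposure and the confounder follow a parametric Gaussian model \citep{schnell}. \citet{tang} prove identifiability for several such models on general graphs, and they leave the case with interference open.

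\citet{ps} showed how each phenomenon can be mistaken for the other. Their identifiability theorem concerns linear outcomes, a known exposure mapping, and a Gaussian conditional autoregressive (CAR) model on a ring. They name general graphs, nonlinear models and an unknown interference structure as open directions. Other approaches to the combined problem use an instrument \citep{giffin}, use negative controls or proxies \citep{egami,faruque}, or assume that interference is local and that a function of the observed exposures and covariates removes confounding \citep{khot}. If the reach of interference is unknown, distant units cannot be relied on to supply instruments or negative controls. To our knowledge, spillover effects have not been nonparametrically identified when the interference and the law of the spatial confounder are both unrestricted.

We obtain the following results.
\begin{enumerate*}[label=(\alph*)]
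\item In a model with both left unrestricted, the full distributions of spillover counterfactuals are identified for generic confounder laws, discrete or continuous, on any network with at least three units (Theorems \ref{thm:explicit} and \ref{thm:generic}).
\item The conclusion fails for pairs of units, and it fails for local effects (Propositions \ref{prop:pairs} and \ref{prop:local}). Spillover effects therefore need {\it fewer} assumptions than local effects.
\item In a discrete, nonparametric counterpart of the CAR model, local effects are identified as well, on a wide class of finite graphs (Theorem \ref{thm:markov}).
\item The identifying formula yields an estimator from one network (Theorem \ref{thm:estimation}). On a lattice, under a nondegeneracy condition, it has the parametric rate if interference has finite range, and it is consistent if interference decays at any rate.
\end{enumerate*}

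The closest identification result is that of \citet{zhou}. Their three outcomes are independent given the exposure and one {\it common} confounder, which they recover by a latent class decomposition in the tradition of \citet{kruskal} and \citet{allman}. In a spatial study each location has its own confounder, and we allow any dependence among these. No such decomposition is available, and the confounder cannot be recovered. We use a different source of information. Changing the exposures transforms the joint law of the outcomes by a separate linear map at each location. A generic three-way law has no symmetries of this kind, so the maps are determined by the laws before and after the change.

\section{A nonparametric model for spatial confounding and interference}
\label{sec:model}

\subsection{Potential outcomes and the assignment mechanism}

Unit $i=1,\dots,n$ has an exposure $Z_i$, an unmeasured confounder $U_i$, and potential outcomes $Y_i(\z)$ indexed by the whole exposure vector. We observe $\bm Z$ and $\bm Y=\bm Y(\bm Z)$. All variables take values in standard Borel spaces, and all statements are conditional on any measured covariates. For a measure $\mu$, a function $b$ and a probability kernel $K$, we write $\mu(b)=\int b\,d\mu$, $Kb(u)=\int b(y)K(dy\mid u)$ and $K\mu=\int K(\cdot\mid u)\mu(du)$. The total variation norm is $\|\mu\|$, and $\otimes_s b_s$ denotes the function $\prod_s b_s(y_s)$.

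\begin{assumption}[Latent ignorability]
\label{ass:outcome}
Given $(\bm U,\bm Z)$, the variables $Y_1(\z),\dots,Y_n(\z)$ are independent with laws $K_i^{\z}(\cdot\mid U_i)$. This holds for every $\z$, including the observed one.
\end{assumption}

The kernels can differ across units, and they can depend on $\z$ in any way.

\begin{assumption}[Local selection]
\label{ass:exposure}
With respect to a product measure, the density of $\bm Z$ given $\bm U=\bm u$ is
\[
p(\z\mid\bm u)=\frac{q(\z)}{c(\bm u)}\prod_{i=1}^n\psi_i(z_i,u_i)
\]
for positive functions $q,c,\psi_i$. For each $\z$, it is bounded away from $0$ and $\infty$ in $\bm u$.
\end{assumption}

This factorization expresses the cross-Markov property of \citet{schnell}: $Z_j$ is independent of $\bm U_{-j}$ given $(U_j,\bm Z_{-j})$. It is the nonparametric form of the diagonal cross-precision matrix in \citet{ps}. The function $q$ allows arbitrary inherent dependence among the exposures. If $\z$ and $\z'$ differ only at unit $j$, then
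\begin{equation}
r_j(u_j)=p(\z'\mid\bm u)/p(\z\mid\bm u)
\label{eq:ratio}
\end{equation}
is a bounded positive function of $u_j$ alone.

\begin{assumption}[Informative outcomes]
\label{ass:bridge}
(i) Each map $\mu\mapsto K_i^{\z}\mu$ is injective on finite signed measures. (ii) If $\z$ and $\z'$ differ only at unit $j$, there is $M<\infty$ with the following property. For each unit $i$ and measurable $\varphi$ with $|\varphi|\le1$, some function $b$ satisfies $K_i^{\z}b^4\le M^4$ and
\[
K_i^{\z}b=K_i^{\z'}\varphi\quad\text{if } i\ne j,\qquad\qquad
K_j^{\z}b=r_j\,K_j^{\z'}\varphi\quad\text{if } i=j.
\]
\end{assumption}

These are completeness and bridge conditions of the kind used in proximal causal inference \citep{miao,cui}, here placed on the outcome itself. Supplement \ref{supp:examples} verifies them in three cases:
\begin{enumerate}[label=(E\arabic*),itemsep=0pt]
\item Each $U_i$ takes finitely many values, and the corresponding outcome laws are linearly independent for every $\z$.
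\item $Y_i(\z)=f_i(\z,U_i)$, where $f_i(\z,\cdot)$ is one-to-one.
\item $Y_i(\z)=f_i(\z)+U_i+\epsilon_i$ with arbitrary $f_i$, independent normal errors, bounded $U_i$, and $\psi_i(z,u)=\exp(\theta_izu)$. This includes CAR and autologistic exposures.
\end{enumerate}
Some such condition is needed. Suppose that there are finitely many exposure vectors, and draw each $\bm Y(\z)$ from the observed law of $\bm Y$ given $\bm Z=\z$, independently of $\bm Z$. If $U_i$ is the list of all potential outcomes of unit $i$, then Assumptions \ref{ass:outcome} and \ref{ass:exposure} hold. By themselves, they can never rule out that every association is causal.

\subsection{Causal estimands and identifiability}

For two exposure vectors, let $D=\{j:z_j\ne z_j'\}$. The {\it spillover distribution} for $(\z,\z')$ is the law of
\[
\{Y_i(\z)\}_{i\notin D}\quad\text{given}\quad\bm Z=\z'.
\]
It describes what would happen to the units outside $D$ if the exposures in $D$ were changed from $\z'$ to $\z$. Averaging over $\z'$ gives the law of $Y_i$ under any intervention on the other units. In particular, it gives the interference effect of shifting the neighbors' exposures, which is proportional to the coefficient $\beta_{\bar Z}$ in the linear model of \citet{ps}. {\it Local} effects concern the units $i\in D$.

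Let $\M$ be the class of all models that satisfy Assumptions \ref{ass:outcome}--\ref{ass:bridge}, with any confounder spaces and any law for $\bm U$. Write $p(\z)$ for the marginal density of $\bm Z$, $a_{\z}$ for the law of $\bm U$ given $\bm Z=\z$, and $P_{\z}=(\otimes_iK_i^{\z})a_{\z}$ for the law of $\bm Y$ given $\bm Z=\z$. Two models are {\it observationally equivalent} if they have the same $p(\z)$ and $P_{\z}$ for every $\z$. This is the same as equality of the laws of $(\bm Z,\bm Y)$ when exposures are discrete, or when $p(\z)$ and $P_{\z}$ are continuous in $\z$. A quantity is {\it identified} if it has the same value in every member of $\M$ that is observationally equivalent to the true model. Any further conditions in Theorems \ref{thm:explicit} and \ref{thm:generic} are imposed on the true model only.

\section{Lack of identifiability for paired data and for local effects}
\label{sec:limits}

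We begin with two limits on what can be learned. Both arise already for discrete confounders. The proofs are in Supplement \ref{supp:limits}.

\begin{proposition}[Paired data]
\label{prop:pairs}
Let $n=2$, with binary exposures and outcomes as in (E1). Suppose that the law of $(U_1,U_2)$ is a positive invertible $k\times k$ matrix, $k\ge2$, and that for each $i$ and $\z$ the laws $K_i^{\z}(\cdot\mid v)$ have mutually bounded likelihood ratios. Then the law of $Y_2(1,z_2)$ given $\bm Z=(0,z_2)$ is not identified.
\end{proposition}

\begin{proposition}[Local effects]
\label{prop:local}
Let $n$ be arbitrary, with finitely many exposure values and outcomes as in (E1). Suppose that every value of $\bm U$ has positive probability. If $\z$ and $\z'$ differ only at unit $j$ and $r_j$ is not constant, then the law of $Y_j(\z')$ given $\bm Z=\z$ is not identified.
\end{proposition}

The natural target in $\M$ is therefore the spillover distribution on three or more units.

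\section{Identifiability of spillover effects on a spatial network}
\label{sec:network}

\subsection{Weighting by the outcomes of the intervened units}

Fix $\z$ and $\z'$. For $j\in D$, let $\z^j$ be $\z$ with its $j$th entry replaced by $z_j'$, and let $r_j$ be the ratio \eqref{eq:ratio} for the pair $(\z,\z^j)$. We call $w_j$ a {\it valid weight} if $K_j^{\z}w_j=r_j$ almost surely under $a_{\z}$. Thus $w_j(Y_j)$ is an unbiased substitute for a ratio of unmeasured propensity scores. This is the role of a treatment bridge function in \citet{cui}, and weights that depend on the outcome appear in the selection model of \citet{dhault}.

\begin{lemma}
\label{lem:weights}
If the weights $w_j$, $j\in D$, are valid and their product is $P_{\z}$-integrable, then for bounded $\varphi$,
\begin{equation}
\E[\varphi\{\bm Y_{-D}(\z)\}\mid\bm Z=\z']=
\frac{\E\big[\varphi(\bm Y_{-D})\prod_{j\in D}w_j(Y_j)\mid\bm Z=\z\big]}
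{\E\big[\prod_{j\in D}w_j(Y_j)\mid\bm Z=\z\big]}.
\label{eq:weighting}
\end{equation}
\end{lemma}

The difficulty is to learn the weights. They are usually chosen to balance a variable that the exposure does not affect. Under unrestricted interference there might be no such variable.

\subsection{A canonical basis for three-way tables}

Let $T$ be a real $k\times k\times k$ table, with first margin $t\in\R^k$ and two-way margins $T_{12}$ and $T_{13}$. If these two matrices are invertible, define a bilinear product on $\R^k$ by
\[
(x*y)_a=\sum_{b,c}T_{abc}\,(T_{12}^{-1}x)_b\,(T_{13}^{-1}y)_c .
\]
Write $L_x$ and $R_x$ for the linear maps $y\mapsto x*y$ and $y\mapsto y*x$. If the bilinear form $(x,y)\mapsto\tr L_{x*y}$ is nondegenerate, there is a unique vector $\xi$ such that
\begin{equation}
\tr L_{\xi*y}=\tr L_y-\tr R_y\qquad\text{for all }y\in\R^k .
\label{eq:xi}
\end{equation}
We then form the $k\times k$ matrix
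\[
\B(T)=\big[\,t,\ L_\xi t,\ \dots,\ L_\xi^{k-1}t\,\big].
\]
We call $T$ {\it regular} if $\B(T)$ is defined and invertible. Each step is rational in $T$, so the regular tables are those at which a certain polynomial $\Delta$ is nonzero. Below, $(g_1\otimes g_2\otimes g_3)T$ is the table obtained by applying the matrix $g_s$ along the $s$th axis.

\begin{lemma}
\label{lem:basis}
(a) Let $T'=(g_1\otimes g_2\otimes g_3)T$, where the $g_s$ are invertible and the columns of $g_2$ and $g_3$ sum to one. Then $T'$ is regular if and only if $T$ is, and in that case $g_1=\B(T')\B(T)^{-1}$.
(b) For every $k\ge3$, there is a positive regular table of the form $T_{abc}=\Phi_{12}(a,b)\Phi_{13}(a,c)\Phi_{23}(b,c)$. In particular, $\Delta$ is not the zero polynomial.
\end{lemma}

The passage from a table to a product is the construction for binding tensors in \citet{blaser}; see also \citet{conner}. The absence of symmetries of generic tensors and algebras is a classical theme of invariant theory \citep{popov,burgisser}. We need the explicit form above, which we prove directly in Supplement \ref{supp:basis}.

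\subsection{Identifiability without an exposure mapping or a confounder model}

Our first theorem gives a criterion and a formula for discrete confounders.

\begin{theorem}
\label{thm:explicit}
Let the true model be in $\M$. Suppose that for each $j\in D$ there are two other units $l,m$ such that $U_j,U_l,U_m$ each take $k$ values and their table given $\bm Z=\z$ is regular. Then the spillover distribution for $(\z,\z')$ is identified.

Moreover, under each of $\z$ and $\z^j$, the three outcomes can be grouped into $k$ categories so that their joint table is regular. Let $T$ and $T'$ be such tables, multiplied by $p(\z)$ and $p(\z^j)$ respectively. Then \eqref{eq:weighting} holds with the weight whose values on the categories of $Y_j$ are
\begin{equation}
w_j^\top=\one^\top\B(T')\,\B(T)^{-1}.
\label{eq:formula}
\end{equation}
\end{theorem}

For given $k$, the criterion can be checked from the observed law, since the confounder table is regular exactly when some grouped outcome table is. The next theorem is our main result. It shows that identifiability is the rule, for continuous confounders as well as discrete ones.

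\begin{theorem}
\label{thm:generic}
Let $n\ge3$. Fix any outcome kernels and any assignment mechanism that satisfy Assumptions \ref{ass:outcome}--\ref{ass:bridge}, and fix $\z,\z'$. Let the law of $\bm U$ vary.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Suppose that each $U_i$ takes $k\ge3$ values. Then the spillover distribution is identified for all laws outside a proper algebraic subset of the simplex, and hence for Lebesgue almost all laws.
\item Suppose that $\bm U$ has a density with respect to $\lambda_1\otimes\dots\otimes\lambda_n$, where the $\lambda_i$ are nonatomic probability measures. Then the spillover distribution is identified for all densities outside a meagre set, that is, a countable union of nowhere dense sets, in the space of densities with the $L^1$ metric.
\end{enumerate}
\end{theorem}

The proofs are in Supplement \ref{supp:main}. Part (b) rests on a stability estimate. Near a density that is described by a regular table, the weights of every observationally equivalent model are nearly valid, uniformly over models with a given constant $M$.

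We add some comments on scope.
\begin{enumerate*}[label=(\alph*)]
\item One null or meagre set serves for countably many pairs $(\z,\z')$. This covers all pairs for discrete exposures. For continuous exposures, it covers all pairs among models whose spillover distributions are weakly continuous in $(\z,\z')$.
\item The conclusions hold against all of $\M$. The analyst need not assume that the confounder is discrete, or that competing laws are generic.
\item Neighborhood confounding by a discrete field $\bm V$ is included by setting $U_i=(V_i,\overline V_i)$, where $\overline V_i$ is the average over the neighbors, provided that (E1) holds for this pair. If $j,l,m$ have disjoint closed neighborhoods of equal size, their table is unrestricted, so it is regular for almost every law of $\bm V$.
\item Gaussian models are misleading about this problem. Let $(\bm U,\bm Z)$ be centered normal, with precision blocks $G$ for $\bm U$ and diagonal $Q$ for $(\bm U,\bm Z)$, and let $\bm Y(\z)=f(\z)+\bm U+\bm\epsilon$. Replacing $Q$ by $-Q$ and $f(\z)$ by $f(\z)-2G^{-1}Q\z$ leaves the observed law unchanged. A restriction on interference is needed there because of a symmetry of the normal law.
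\end{enumerate*}

\subsection{Local effects when the confounder is a Markov field}

Markov fields on a given graph typically form a null set of laws, so Theorem \ref{thm:generic} does not settle their case. Let the exposures take finitely many values, and let each $U_i$ take $k\ge3$ values. For a graph $\mathcal G$ on the units, let $\M_{\mathcal G}$ consist of the models in $\M$ with
\begin{equation}
P(\bm U=\bm u,\bm Z=\z)\ \propto\ q(\z)\prod_i\psi_i(z_i,u_i)\prod_{\{s,s'\}\in\mathcal G}\Phi_{ss'}(u_s,u_{s'}),
\label{eq:markov}
\end{equation}
where the $\Phi_{ss'}$ are unknown positive invertible matrices. This is a discrete counterpart of the joint CAR model, with a separate interaction on every edge. Interference remains unrestricted.

\begin{theorem}
\label{thm:markov}
Suppose that every unit lies on a cycle of $\mathcal G$. For any $q$, $\psi_i$ and outcome kernels as in (E1), the following hold for Lebesgue almost all $(\Phi_{ss'})$.
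\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item All spillover distributions are identified in $\M$.
\item Suppose that unit $i$ has two neighbors that are not adjacent and have no common neighbor other than $i$. Then, within $\M_{\mathcal G}$, the law of $Y_i(\z)$ given $\bm Z=\z'$ is identified for all $\z,\z'$. Hence all local, interference and total effects on unit $i$ are identified.
\end{enumerate}
\end{theorem}

Part (b) covers every unit of a ring with at least five nodes, and every unit of a rectangular grid except the corners. The proof is in Supplement \ref{supp:markov}.

\section{Estimation of spillover effects from one network}
\label{sec:estimation}

With one realization, some mechanism must repeat across space. We ask this of the exposure and the outcome, and we let the confounder be any fixed vector $\bm u$ with entries in $\{1,\dots,k\}$. Exposures are binary, Assumption \ref{ass:outcome} holds, and $k$ is known.

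Consider $N$ source units $j$. Each has two companions $l_j,m_j$ and a target $i_j$, and these four units are distinct. For a function $\varphi$ with values in $[0,1]$, the estimand is the average effect of a source on its target,
\[
\iota=\frac1N\sum_j\Big\{K_{i_j}^{(1,\bm Z_{-j})}\varphi(u_{i_j})-K_{i_j}^{(0,\bm Z_{-j})}\varphi(u_{i_j})\Big\}.
\]
Each source has a {\it context} $X_j=X_j(\bm Z_{-j})$ in a finite set $\mathcal X$, such as the pattern of exposures within a given distance.

\begin{assumption}[Repeated mechanisms]
\label{ass:repeat}
For $t\in\{0,1\}$ and unknown positive functions $\pi_t$, we have $P(Z_j=t\mid\bm U=\bm u,\bm Z_{-j})=\pi_t(X_j,u_j)$. There are unknown kernels $\bar K_1^{x,t},\dots,\bar K_4^{x,t}$ such that, whenever $X_j(\z_{-j})=x$ and $z_j=t$, the kernels $K^{\z}$ of $j,l_j,m_j,i_j$ are within $\eta$ of these in total variation, at every confounder value.
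\end{assumption}

Here $\eta$ bounds the interference that the context omits. We say that two sources are linked if their sets of four units overlap, or if the context of one involves the exposure of the other. Let $d$ bound the number of sources linked to any source, counting itself.

Group the outcomes into $k$ fixed categories, and consider the $N_x$ sources with context $x$. Let $\widehat T_t$ be the average over these sources of $I(Z_j=t)$ times the indicator table of $(Y_j,Y_{l_j},Y_{m_j})$. Let $\widehat H_t\in\R^k$ be the average of $I(Z_j=t)\varphi(Y_{i_j})$ times the indicator vector of $Y_j$. Set $\widehat S_x=(\widehat T_0,\widehat T_1,\widehat H_0,\widehat H_1)$ and
\[
F(T_0,T_1,H_0,H_1)=\one^\top\{\B(T_0)+\B(T_1)\}\{\B(T_1)^{-1}H_1-\B(T_0)^{-1}H_0\}.
\]
The estimator is $\widehat\iota=\sum_x(N_x/N)\bar F(\widehat S_x)$, where $\bar F$ is $F$ truncated to $[-1,1]$, and is zero where $F$ is undefined.

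Let $S_x$ be the same average as $\widehat S_x$, with each source's contribution replaced by its mean under $\pi_t(x,u_j)$ and the kernels $\bar K^{x,t}_s$. For $\delta>0$, let $\nu_\delta$ be the fraction of sources whose $S_{X_j}$ contains a table at $\ell^1$ distance less than $\delta$ from the set of tables that are not regular.

\begin{theorem}
\label{thm:estimation}
Under Assumptions \ref{ass:outcome} and \ref{ass:repeat}, for every $\bm u$ and $\delta>0$,
\[
\E\Big[\big(|\widehat\iota-\iota|-2\nu_\delta\big)_+\ \Big|\ \bm U=\bm u\Big]\le C\Big(\eta+\sqrt{d|\mathcal X|/N}\Big),
\]
where $C$ depends only on $k$ and $\delta$.
\end{theorem}

The bound does not require the dependence among exposures to decay. As in the coding method of \citet{besag}, the proof uses only the conditional law of one exposure given the rest.

\begin{corollary}
\label{cor:lattice}
Let $(\bm U,\bm Z)$ be stationary and ergodic on $\mathbb Z^2$. Suppose that the outcome kernels are translation invariant, and that $P(Z_0=1\mid\bm U,\bm Z_{-0})\in(0,1)$ depends only on $U_0$ and finitely many exposures. Take the sources in growing squares, with companions and target at fixed offsets. Let $X_j$ list the other exposures within distance $R$ of $j$, where $R$ is at least the range of the exposure model. Consider the two tables $P\{Z_0=t,(Y_0,Y_{l_0},Y_{m_0})\in\cdot\mid\mathcal F\}$ of the grouped outcomes.
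\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $\eta=0$ and the tables are almost surely regular for $\mathcal F=\sigma(X_0)$, then $\widehat\iota-\iota=O_P(N^{-1/2})$.
\item If $\eta\to0$ as $R\to\infty$ and the tables are almost surely regular for $\mathcal F=\sigma(\bm Z_{-0})$, then $\E|\widehat\iota-\iota|\to0$ for some slowly increasing $R=R_N$.
\end{enumerate}
\end{corollary}

Both results are proved in Supplement \ref{supp:estimation}.

\section{Discussion}

Interference and spatial confounding can be indistinguishable in pairs of units, but the joint law of three outcomes generically separates them. Since no exposure mapping is used for identification, the interference structure becomes something that the observed law can reveal.

The results have limits. Assumptions \ref{ass:outcome}--\ref{ass:bridge} are substantive. They exclude contagion between outcomes, and a scalar outcome will rarely be informative about a continuous pair $(V_i,\overline V_i)$. Our treatment of neighborhood confounding therefore concerns discrete fields. Theorem \ref{thm:generic}(b) is a topological statement, and it does not decide the case of a particular continuous density. Binary confounders are not covered, since no table with $k=2$ is regular. Finally, weak spatial dependence makes $T_{12}$ nearly singular, and the constant in Theorem \ref{thm:estimation} can then be large. Efficient estimation and inference near such tables deserve further study.

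\begin{thebibliography}{99}
\small
\bibitem[Allman et~al.(2009)]{allman} Allman, E. S., Matias, C. and Rhodes, J. A. (2009). Identifiability of parameters in latent structure models with many observed variables. {\it Ann. Statist.} 37.
\bibitem[Aronow and Samii(2017)]{aronow} Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. {\it Ann. Appl. Stat.} 11.
\bibitem[Besag(1974)]{besag} Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. {\it J. R. Stat. Soc. B} 36.
\bibitem[Bl\"aser and Lysikov(2016)]{blaser} Bl\"aser, M. and Lysikov, V. (2016). On degeneration of tensors and algebras. {\it Proc. MFCS 2016}.
\bibitem[B\"urgisser and Ikenmeyer(2017)]{burgisser} B\"urgisser, P. and Ikenmeyer, C. (2017). Fundamental invariants of orbit closures. {\it J. Algebra} 477.
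\bibitem[Conner et~al.(2019)]{conner} Conner, A., Gesmundo, F., Landsberg, J. M. and Ventura, E. (2019). Tensors with maximal symmetries. arXiv:1909.09518.
\bibitem[Cui et~al.(2024)]{cui} Cui, Y., Pu, H., Shi, X., Miao, W. and Tchetgen Tchetgen, E. (2024). Semiparametric proximal causal inference. {\it J. Amer. Statist. Assoc.} 119.
\bibitem[Datta and Stein(2025)]{datta} Datta, A. and Stein, M. L. (2025). Infill consistent estimability of the regression slope between Gaussian random fields under spatial confounding. arXiv:2506.09267.
\bibitem[D'Haultf{\oe}uille(2010)]{dhault} D'Haultf{\oe}uille, X. (2010). A new instrumental method for dealing with endogenous selection. {\it J. Econometrics} 154.
\bibitem[Egami and Tchetgen Tchetgen(2024)]{egami} Egami, N. and Tchetgen Tchetgen, E. J. (2024). Identification and estimation of causal peer effects using double negative controls for unmeasured network confounding. {\it J. R. Stat. Soc. B} 86.
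\bibitem[Faruque et~al.(2026)]{faruque} Faruque, O., Ravi, P. R. and Wang, J. (2026). Spatiotemporal proximal causal inference under hidden confounding and interference. arXiv:2608.01352.
\bibitem[Forastiere et~al.(2021)]{forastiere} Forastiere, L., Airoldi, E. M. and Mealli, F. (2021). Identification and estimation of treatment and interference effects in observational studies on networks. {\it J. Amer. Statist. Assoc.} 116.
\bibitem[Giffin et~al.(2021)]{giffin} Giffin, A., Reich, B. J., Yang, S. and Rappold, A. G. (2021). Instrumental variables, spatial confounding and interference. arXiv:2103.00304.
\bibitem[Gilbert et~al.(2021)]{gilbert} Gilbert, B., Datta, A., Casey, J. A. and Ogburn, E. L. (2021). A causal inference framework for spatial confounding. arXiv:2112.14946.
\bibitem[Guan et~al.(2023)]{guan} Guan, Y., Page, G. L., Reich, B. J., Ventrucci, M. and Yang, S. (2023). Spectral adjustment for spatial confounding. {\it Biometrika} 110.
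\bibitem[Hudgens and Halloran(2008)]{hudgens} Hudgens, M. G. and Halloran, M. E. (2008). Toward causal inference with interference. {\it J. Amer. Statist. Assoc.} 103.
\bibitem[Khot et~al.(2025)]{khot} Khot, A., Oprescu, M., Schr\"oder, M., Kagawa, A. and Luo, X. (2025). Spatial deconfounder: interference-aware deconfounding for spatial causal inference. arXiv:2510.08762.
\bibitem[Kruskal(1977)]{kruskal} Kruskal, J. B. (1977). Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. {\it Linear Algebra Appl.} 18.
\bibitem[Miao et~al.(2018)]{miao} Miao, W., Geng, Z. and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. {\it Biometrika} 105.
\bibitem[Papadogeorgou and Samanta(2023)]{ps} Papadogeorgou, G. and Samanta, S. (2023). Spatial causal inference in the presence of unmeasured confounding and interference. arXiv:2303.08218.
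\bibitem[Popov(2014)]{popov} Popov, V. L. (2014). Generic algebras: rational parametrization and normal forms. arXiv:1411.6570.
\bibitem[Schnell and Papadogeorgou(2020)]{schnell} Schnell, P. M. and Papadogeorgou, G. (2020). Mitigating unobserved spatial confounding when estimating the effect of supermarket access on cardiovascular disease deaths. {\it Ann. Appl. Stat.} 14.
\bibitem[Tang et~al.(2026)]{tang} Tang, T., Li, X. and Li, B. (2026). Identifiability of treatment effects with unobserved spatially varying confounders. arXiv:2602.23291.
\bibitem[Zhou et~al.(2024)]{zhou} Zhou, Y., Tang, D., Kong, D. and Wang, L. (2024). Promises of parallel outcomes. {\it Biometrika} 111. arXiv:2012.05849.
\end{thebibliography}

\clearpage
\appendix
\titleformat{\section}{\normalfont\bfseries\large\centering}{Supplement \thesection.}{1em}{}
\setcounter{equation}{0}\renewcommand{\theequation}{S.\arabic{equation}}
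\setcounter{lemma}{0}\renewcommand{\thelemma}{S.\arabic{lemma}}
\begin{center}{\Large Supplementary Materials}\end{center}

\section{The examples and the weighting identity}
\label{supp:examples}

In (E1), linear independence gives Assumption \ref{ass:bridge}(i). It also gives bounded functions $\omega_v$ with $K_i^{\z}\omega_v(u)=I(u=v)$, and their linear combinations provide the functions in (ii). In (E2), $U_i$ is a measurable function of $Y_i(\z)$, so both parts are immediate.

In (E3), part (i) holds because the normal characteristic function has no zeros. For $i\ne j$, take $b(y)=\varphi\{y-f_i(\z)+f_i(\z')\}$. For unit $j$ we have $r_j(u)=c_0e^{\theta u}$ for some constants $c_0,\theta$. If $\epsilon_j\sim N(0,\sigma^2)$, take
\[
b(y)=c_0\exp[\theta\{y-f_j(\z)\}-\theta^2\sigma^2/2]\ \varphi\{y-f_j(\z)+f_j(\z')-\theta\sigma^2\}.
\]
Completing the square gives $K_j^{\z}b=r_jK_j^{\z'}\varphi$. The function $K_j^{\z}b^4$ is bounded uniformly in $\varphi$ because $U_j$ is bounded.

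\begin{proof}[Proof of Lemma \ref{lem:weights}]
By Assumption \ref{ass:exposure}, $da_{\z'}/da_{\z}$ is proportional to $\prod_{j\in D}r_j(u_j)$. By Assumption \ref{ass:outcome}, the numerator of \eqref{eq:weighting} equals
\[
\int\E[\varphi\{\bm Y_{-D}(\z)\}\mid\bm U=\bm u]\prod_{j\in D}r_j(u_j)\,a_{\z}(d\bm u).
\]
The denominator is the same integral with $\varphi=1$.
\end{proof}

\section{Observationally equivalent models for pairs and for local effects}
\label{supp:limits}

For a discrete confounder, we view $K_i^{\z}$ as a matrix whose columns are the outcome laws. We write $\bm e_v$ for the standard basis vectors.

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Keep $p(\z)$, and replace $a_{\z}(\bm u)$ by the law proportional to $a_{\z}(\bm u)\{1+\varepsilon z_1I(u_1=1)\}$. The new joint law satisfies Assumption \ref{ass:exposure}, since the normalizing constants can be absorbed in $q$. For $z_1=0$ nothing has changed, and we keep the outcome kernels.

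For $\z=(1,z_2)$, let $A$ and $\tilde A$ be the old and new laws of $(U_1,U_2)$, written as matrices. Let $\mu$ and $\tilde\mu$ be their second margins. Both matrices are invertible. The difference $\tilde\mu-\mu$ is a nonzero multiple of $A^\top\{\bm e_1-a_{\z}(U_1=1)\one\}$, so it is not zero. Set
\[
g_2=I+(\mu-\tilde\mu)\one^\top,\qquad g_1=A(\tilde Ag_2^\top)^{-1}.
\]
Then $g_1\tilde Ag_2^\top=A$ and $\one^\top g_2=\one^\top$. Since $\one^\top\tilde Ag_2^\top=(g_2\tilde\mu)^\top=\mu^\top=\one^\top A$, we also have $\one^\top g_1=\one^\top$. Both $g_i$ tend to $I$ as $\varepsilon\to0$. The likelihood ratios are bounded, so $\tilde K_i^{\z}=K_i^{\z}g_i$ is a probability kernel with independent columns for small $\varepsilon>0$. The new model is in $\M$ and is observationally equivalent to the old one.

Let $\mu_0$ be the law of $U_2$ given $\bm Z=(0,z_2)$. The counterfactual law changes from $K_2^{\z}\mu_0$ to $K_2^{\z}(\mu_0+\mu-\tilde\mu)$. These differ because $K_2^{\z}$ is injective.
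\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Write $P(\bm U=\bm u,\bm Z=\bm t)=q(\bm t)h(\bm u)\prod_i\psi_i(t_i,u_i)$ with $h>0$. By changing $h$, we may take $\psi_j(z_j,\cdot)=\one$. Then $\rho=\psi_j(z_j',\cdot)$ is not constant, say $\rho_1\ne\rho_2$. Let $g=I+\varepsilon(\bm e_2-\bm e_1)\bm e_1^\top$. Define $\tilde h$ by applying $g^{-1}$ to the $j$th axis of $h$. It is positive for small $\varepsilon>0$. For every $\bm t$, set
\[
\tilde\psi_j(t_j,\cdot)=g^\top\psi_j(t_j,\cdot),\qquad
\tilde K_j^{\bm t}=K_j^{\bm t}\diag\{\psi_j(t_j,\cdot)\}\,g\,\diag\{\tilde\psi_j(t_j,\cdot)\}^{-1},
\]
and keep the other components. Each $\tilde K_j^{\bm t}$ is a probability kernel with independent columns. The factors $g$ and $g^{-1}$ cancel in the law of $(\bm Z,\bm Y)$, so the two models are observationally equivalent.

If $\mu$ is the old law of $U_j$ given $\bm Z=\z$, the new one is $g^{-1}\mu$. The counterfactual law changes from $K_j^{\z'}\mu$ to $K_j^{\z'}\tilde\mu$, where $\tilde\mu=\diag(\rho)\,g\diag(g^\top\rho)^{-1}g^{-1}\mu$. Its first entry is $\tilde\mu_1=\mu_1\rho_1/\{(1-\varepsilon)\rho_1+\varepsilon\rho_2\}\ne\mu_1$, so the laws differ.
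\end{proof}

\section{Properties of the canonical basis}
\label{supp:basis}

\begin{proof}[Proof of Lemma \ref{lem:basis}(a)]
The conditions on the column sums give $t'=g_1t$, $T_{12}'=g_1T_{12}g_2^\top$ and $T_{13}'=g_1T_{13}g_3^\top$. Thus the two-way margins are invertible for both tables or for neither. When they are, $g_2^\top(T_{12}')^{-1}g_1=T_{12}^{-1}$, and likewise for the third axis. It follows that
\[
(g_1x)*'(g_1y)=g_1(x*y).
\]
Hence $L'_{g_1x}=g_1L_xg_1^{-1}$ and $R'_{g_1x}=g_1R_xg_1^{-1}$. The traces in \eqref{eq:xi} are preserved. Therefore $\xi'$ is defined exactly when $\xi$ is, $\xi'=g_1\xi$, and $\B(T')=g_1\B(T)$.
\end{proof}

In particular, regularity is unchanged when a table is multiplied by a nonzero constant.

\begin{proof}[Proof of Lemma \ref{lem:basis}(b)]
We view vectors as functions on $\{1,\dots,k\}$ and multiply them entrywise. Write $\langle f\rangle$ for the average of $f$, and $f^\circ=f-\langle f\rangle$. The vector $\gamma=(1,2,\dots,k-1,-k(k-1)/2)$ has $\langle\gamma\rangle=0$, and the entries of $\gamma^2$ are distinct because $k\ge3$. For $0<s<1$, let $W_s=sI+(1-s)\one\one^\top/k$. Fix $s_2\ne s_3$ in $(0,1)$, and let $(V_1,V_2,V_3)$ have the law
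\[
T_{abc}\ \propto\ W_{s_2}(a,b)\,W_{s_3}(a,c)\,(1+\varepsilon\gamma_b\gamma_c).
\]
For small $\varepsilon$, this table is positive and $T_{12},T_{13}$ are invertible.

Represent a vector $x$ by the function $f=x/t$. Then $f_2=T_{12}^{-1}x$ is the function with $\E\{f_2(V_2)\mid V_1\}=f(V_1)$, so $f_2=W_{s_2}^{-1}f+O(\varepsilon)$. Define $h_3$ from a function $h$ in the same way, using $T_{13}$. In this representation,
\[
f*h=\E\{f_2(V_2)h_3(V_3)\mid V_1\}=fh+\Cov\{f_2(V_2),h_3(V_3)\mid V_1\}.
\]
We have $W_s^{-1}f=f^\circ/s+\langle f\rangle$. Under the law $W_s(a,\cdot)$, its covariance with $\gamma$ is the $a$th entry of $(1-s)(\gamma f^\circ+\langle\gamma f\rangle/s)$. To first order in $\varepsilon$, the conditional covariance above is $\varepsilon$ times the product of two such covariances. With $\kappa=(1-s_2)(1-s_3)$, this gives
\[
f*h=fh+\varepsilon\kappa\big(\gamma f^\circ+\langle\gamma f\rangle/s_2\big)\big(\gamma h^\circ+\langle\gamma h\rangle/s_3\big)+O(\varepsilon^2).
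\]
For any function $\omega$, the map $h\mapsto\omega\,(\gamma h^\circ+\langle\gamma h\rangle/s)$ has trace $(k-1+1/s)\langle\omega\gamma\rangle$. Since $\langle\gamma\rangle=0$, we obtain
\[
\tr L_f-\tr R_f=\varepsilon\kappa\,(1/s_3-1/s_2)\,\langle(\gamma^2)^\circ f\rangle+O(\varepsilon^2),\qquad
\tr L_{f*h}=k\langle fh\rangle+O(\varepsilon).
\]
The bilinear form is therefore nondegenerate for small $\varepsilon$, and $\xi/\varepsilon$ converges to a nonzero multiple $\xi_0$ of $(\gamma^2)^\circ$. The columns of $\B(T)$ are represented by $L_\xi^{\,p}1$ for $p=0,\dots,k-1$, and $\varepsilon^{-p}L_\xi^{\,p}1\to\xi_0^{\,p}$. The entries of $\xi_0$ are distinct, so these limits form an invertible Vandermonde matrix. Thus $T$ is regular for small $\varepsilon\ne0$.
\end{proof}

\section{Identifiability of spillover distributions}
\label{supp:main}

\subsection{Equations satisfied by every equivalent model}

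Fix $j\in D$ and a triple $J=\{j,l,m\}$, and write $r=r_j$. For a law $\alpha$ of $\bm U_J$, define
\[
P^\alpha=(\otimes_{s\in J}K_s^{\z})\,\alpha,\qquad Q^\alpha=(\otimes_{s\in J}K_s^{\z^j})(r\alpha).
\]
If $\alpha$ is the true law of $\bm U_J$ given $\bm Z=\z$, both measures are observable. They are the $J$-margins of $P_{\z}$ and of $p(\z^j)P_{\z^j}/p(\z)$.

For $M\ge1$, an {\it $M$-solution at $\alpha$} is a family of functions $b_{s,\varphi}$, indexed by $s\in J$ and measurable $\varphi$ with $|\varphi|\le1$, such that
\begin{equation}
P^\alpha(b_{s,\varphi}^4)\le M^4,\qquad b_{l,1}=b_{m,1}=1,\qquad
P^\alpha(\otimes_sb_{s,\varphi_s})=Q^\alpha(\otimes_s\varphi_s)
\label{eq:solution}
\end{equation}
for all $\varphi,\varphi_j,\varphi_l,\varphi_m$. Its {\it weight} is $w=b_{j,1}$. We call $\alpha$ {\it rigid} if, for every $M$, the weight of every $M$-solution satisfies $K_j^{\z}w=r$ almost surely under $\alpha$.

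\begin{lemma}
\label{lem:reduction}
Suppose that each $j\in D$ belongs to a triple whose true law given $\bm Z=\z$ is rigid. Then, for any observationally equivalent model in $\M$, there are weights that are valid in both models and have an integrable product. Hence the spillover distribution is identified.
\end{lemma}

\begin{proof}
Take the functions that Assumption \ref{ass:bridge}(ii) provides in the competing model for $(\z,\z^j)$, choosing $b=1$ when $\varphi=1$ and $s\ne j$. Conditioning on that model's confounder shows that they satisfy \eqref{eq:solution} for the two observable measures. They therefore form an $M$-solution at the true $\alpha$. The weight $w_j=b_{j,1}$ is valid in the competing model by construction, and in the true model by rigidity. In the competing model, the $w_j(Y_j)$ are conditionally independent with bounded conditional moments, so their product is $P_{\z}$-integrable. By Lemma \ref{lem:weights}, both spillover distributions are given by the same right-hand side of \eqref{eq:weighting}.
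\end{proof}

\subsection{Stability near a regular table}

For each $s\in J$, partition the confounder space into $k$ cells, and let $\mu_{s,v}$ be a probability measure on cell $v$. For a probability table $A$, set
\begin{equation}
\alpha^\circ=\sum_{a,b,c}A_{abc}\ \mu_{j,a}\otimes\mu_{l,b}\otimes\mu_{m,c}.
\label{eq:step}
\end{equation}

\begin{lemma}
\label{lem:stability}
Let $A$ be regular, and let $h(u_j)$ be the indicator of a union of cells. For every $M\ge1$ and $\zeta>0$, there is $\varepsilon>0$ with the following property. If $\|\alpha-\alpha^\circ\|\le\varepsilon$, then the weight of every $M$-solution at $\alpha$ satisfies
\[
\Big|\int h\,(K_j^{\z}w-r)\,d\alpha\Big|<\zeta .
\]
\end{lemma}

\begin{proof}
{\it Step 1: test functions.} Let $\kappa_{j,v}=K_j^{\z^j}(r\mu_{j,v})$, and let $\kappa_{s,v}=K_s^{\z^j}\mu_{s,v}$ for $s=l,m$. For each $s$, these $k$ measures are linearly independent by Assumption \ref{ass:bridge}(i), and they have positive mass. We can therefore choose $\varphi_{s,1}=1,\varphi_{s,2},\dots,\varphi_{s,k}$, bounded by one, such that the matrix $\Lambda_s=(\kappa_{s,v}(\varphi_{s,p}))_{p,v}$ is invertible. The numbers $Q^{\alpha^\circ}(\otimes_s\varphi_{s,p_s})$ are the entries of $(\otimes_s\Lambda_s)A$.

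{\it Step 2: truncation.} Let $\|\alpha-\alpha^\circ\|\le\varepsilon\le1$, and take an $M$-solution at $\alpha$. Let $\tau=M\varepsilon^{-1/4}\ge1$, and let a bar denote truncation to $[-\tau,\tau]$. For members $b_j,b_l,b_m$ of the solution,
\[
|b_jb_lb_m-\bar b_j\bar b_l\bar b_m|\le\tau^{-1}|b_jb_lb_m|\,(|b_j|+|b_l|+|b_m|).
\]
By H\"older's inequality, the $P^\alpha$-integral of this bound is at most $3M^4/\tau$. Replacing $\alpha$ by $\alpha^\circ$ changes $P^\alpha(\otimes_s\bar b_s)$ by at most $\tau^3\varepsilon$, and it changes $Q^\alpha(\otimes_s\varphi_s)$ by at most $\varepsilon\sup r$. Define
\[
\tilde\Lambda_s=\big(\mu_{s,v}(K_s^{\z}\bar b_{s,\varphi_{s,p}})\big)_{p,v}.
\]
By \eqref{eq:solution}, every entry of $(\otimes_s\tilde\Lambda_s)A-(\otimes_s\Lambda_s)A$ is at most $4M^3\varepsilon^{1/4}+\varepsilon\sup r$ in absolute value.

{\it Step 3: the canonical basis.} Let $g_s=\Lambda_s^{-1}\tilde\Lambda_s$ and $\tilde A=(\otimes_sg_s)A$. By Step 2, $\tilde A\to A$ as $\varepsilon\to0$, uniformly over $\alpha$ and over $M$-solutions. For $s=l,m$, the first rows of $\Lambda_s$ and $\tilde\Lambda_s$ both equal $\one^\top$, so $\one^\top g_s=\one^\top$. Hence $\tilde A_{12}=g_jA_{12}g_l^\top$ and $\tilde A_{13}=g_jA_{13}g_m^\top$. For small $\varepsilon$ these margins are invertible, and then so are all three $g_s$. Lemma \ref{lem:basis}(a) gives $g_j=\B(\tilde A)\B(A)^{-1}$. Since $\B$ is continuous at $A$, we have $g_j\to I$ and $\tilde\Lambda_j\to\Lambda_j$ uniformly.

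{\it Step 4: the weight.} The first row of $\tilde\Lambda_j-\Lambda_j$ has entries $\mu_{j,v}(K_j^{\z}\bar w-r)$. Since $h$ is constant on cells, $\int h(K_j^{\z}\bar w-r)\,d\alpha^\circ\to0$ uniformly. Replacing $\alpha^\circ$ by $\alpha$ changes this integral by at most $(\tau+\sup r)\varepsilon$. Replacing $\bar w$ by $w$ then changes it by at most $P^\alpha(w^2)/\tau\le M^2/\tau$. Both bounds tend to zero with $\varepsilon$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $A$ be the table of $\bm U_J$ given $\bm Z=\z$. Apply Lemma \ref{lem:stability} with one-point cells, $\alpha=\alpha^\circ$, and $h$ the indicator of a single value. Since $\zeta$ is arbitrary, $\alpha$ is rigid. Lemma \ref{lem:reduction} gives identifiability.

Next, take $k$ linearly independent outcome laws. The vectors of probabilities that they give to the sets of a sufficiently fine finite partition span $\R^k$ and sum to $\one$. Choose $k-1$ of these vectors that form a basis with $\one$, and merge the remaining sets. This gives $k$ categories with an invertible matrix of probabilities.

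For any grouping into $k$ categories, let $C_s$ and $C_s'$ be these matrices under $\z$ and $\z^j$. Their columns sum to one, and
\[
T=p(\z)\,(C_j\otimes C_l\otimes C_m)A,\qquad
T'=p(\z)\,\big(C_j'\diag(r)\otimes C_l'\otimes C_m'\big)A.
\]
If the matrices are invertible, both tables are regular by Lemma \ref{lem:basis}(a). Conversely, regular tables have invertible two-way margins, which forces the matrices to be invertible. The same lemma gives $\B(T')\B(T)^{-1}=C_j'\diag(r)C_j^{-1}$. The weight \eqref{eq:formula} thus satisfies $w_j^\top C_j=r^\top$, so it is valid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For each $j\in D$, fix any triple $J=\{j,l,m\}$. Let $a$ be the law of $\bm U$, and let $\alpha$ be the resulting law of $\bm U_J$ given $\bm Z=\z$.

(a) Up to normalization, $\alpha$ is the table $\sum_{\bm u_{-J}}a(\bm u)p(\z\mid\bm u)$. This is a linear map of $a$ onto $\R^{k\times k\times k}$. By Lemma \ref{lem:basis}(b), its composition with $\Delta$ is a nonzero polynomial. The zero set is invariant under scaling, so it does not contain the simplex. Outside the union of these sets over $j\in D$, Theorem \ref{thm:explicit} applies.

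(b) Let $\mathcal D$ be the space of densities of $\bm U_J$, with the $L^1$ metric. Let $\mathcal H$ be the indicators of a countable algebra that generates the $\sigma$-field for $U_j$. For $h\in\mathcal H$ and an integer $M\ge1$, let $\mathcal N_{M,h}$ be the set of $\alpha\in\mathcal D$ at which some $M$-solution has
\[
\Big|\int h\,(K_j^{\z}w-r)\,d\alpha\Big|\ge1/M .
\]
An $M$-solution is also an $M'$-solution for every $M'\ge M$. Therefore every $\alpha$ outside $\bigcup_{M,h}\mathcal N_{M,h}$ is rigid.

We claim that each $\mathcal N_{M,h}$ is nowhere dense. Any open ball in $\mathcal D$ contains a positive density that is constant on the boxes of a finite product partition. Refine the partition so that $h$ is constant on cells, and ignore cells of measure zero. Since the $\lambda_s$ are nonatomic, we may split cells until all three units have the same number $k\ge3$ of them. The density now has the form \eqref{eq:step}, where $\mu_{s,v}$ is $\lambda_s$ conditioned on cell $v$. Regular tables are dense in the simplex by Lemma \ref{lem:basis}(b), so we can make $A$ regular without leaving the ball. Lemma \ref{lem:stability} with $\zeta=1/M$ then gives a smaller ball that does not meet $\mathcal N_{M,h}$. This proves the claim.

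Finally, the map $a\mapsto\alpha$ is continuous and open. The step $a\mapsto a_{\z}$ is a homeomorphism, because $p(\z\mid\cdot)$ is bounded away from $0$ and $\infty$. Taking the $J$-margin is continuous. It is also open, because we can change the margin from $\alpha$ to $\tilde\alpha$ while keeping the conditional density of $\bm U_{-J}$, which moves the joint density by exactly $\|\tilde\alpha-\alpha\|$. Under a continuous open map, preimages of nowhere dense sets are nowhere dense. Outside a meagre set of densities $a$, the triples of all $j\in D$ are therefore rigid, and Lemma \ref{lem:reduction} applies.
\end{proof}

\section{Identifiability for Markov confounders}
\label{supp:markov}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
Fix $\z$, and absorb each $\psi_i(z_i,\cdot)$ into an edge at $i$. This is an invertible linear change of the matrices $\Phi_{ss'}$ that keeps them positive and invertible. Afterwards, $a_{\z}\propto\prod\Phi_{ss'}$.

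(a) Take a cycle through $j$, and let $l,m$ be the neighbors of $j$ on it. The unnormalized table of $(U_j,U_l,U_m)$ is polynomial in the $\Phi_{ss'}$, and so is its value of $\Delta$. To see that this polynomial is nonzero, we may evaluate it at any matrices. Put the factors $\Phi_{12},\Phi_{13}$ of Lemma \ref{lem:basis}(b) on the edges $\{j,l\},\{j,m\}$. On the rest of the cycle, put $\Phi_{23}$ on one edge and the identity on the others. Put matrices of ones on all remaining edges. The resulting table is a positive multiple of the regular table in that lemma. There are finitely many $j$ and $\z$, so Theorem \ref{thm:explicit} applies outside a null set.

(b) Consider a competing model in $\M_{\mathcal G}$, marked by tildes, and write $a=a_{\z}$.

{\it Step 1: the two confounder laws are linearly related.} If we fix all coordinates of $a$ except those of a unit $s$ and one neighbor, we obtain an invertible matrix. The outcome kernels are injective. Hence the measures $P_{\z}(Y_s\in\cdot,\bm Y_{-s}\in E)$ span the column space of $K_s^{\z}$ as $E$ varies. The same holds in the competing model. Thus $K_s^{\z}=\tilde K_s^{\z}g_s$ for an invertible $g_s$ whose columns sum to one, and $\tilde a=(\otimes_sg_s)a$.

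{\it Step 2: a rank formula.} Let $l,m$ be the two neighbors of $i$ in the statement. Let $I_1$ consist of $l$ and its neighbors other than $i$, and let $I_2$ consist of all remaining units other than $i$. Then $m\in I_2$, and no edge between $I_1$ and $I_2$ touches $l$ or $m$. Write $\bm x$ and $\bm y$ for the confounder values on $I_1\setminus\{l\}$ and $I_2\setminus\{m\}$. For positive functions $F_1,F_2,f_v,h_v,\Gamma$, we have
\[
a(u_i=v,\bm u_{-i})=F_1(u_l,\bm x)\,F_2(u_m,\bm y)\,\Phi_{il}(v,u_l)\,\Phi_{im}(v,u_m)\,f_v(\bm x)\,\Gamma(\bm x,\bm y)\,h_v(\bm y).
\]
For $c\in\R^k$, let $a[c]=\sum_vc_v\,a(u_i=v,\cdot)$, viewed as a matrix with rows $(u_l,\bm x)$ and columns $(u_m,\bm y)$. Divide its rows by $F_1$ and its columns by $F_2$, and invert $\Phi_{il}$ and $\Phi_{im}$ along the axes $u_l$ and $u_m$. These operations preserve rank. The result is block diagonal, with blocks $c_v\diag(f_v)\,\Gamma\diag(h_v)$. Writing $|c|_0$ for the number of nonzero entries of $c$, we get
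\[
\rank a[c]=|c|_0\rank\Gamma .
\]
The same formula holds for $\tilde a$, with a matrix $\tilde\Gamma$.

{\it Step 3: $g_i$ is a permutation.} By Step 1, $\tilde a[c]$ and $a[g_i^\top c]$ have equal rank. Choosing $c$ so that neither $c$ nor $g_i^\top c$ has a zero entry shows that $\rank\tilde\Gamma=\rank\Gamma\ge1$. Hence $|g_i^\top c|_0=|c|_0$ for all $c$, and every row of $g_i$ has one nonzero entry. Since $g_i$ is invertible and its columns sum to one, it is a permutation matrix. After relabeling, $\tilde K_i^{\z}=K_i^{\z}$.

{\it Step 4: the counterfactual law.} If $i\notin D$, part (a) applies. Suppose that $i\in D$. By the proof of (a) and Lemma \ref{lem:reduction}, there are weights $w_j$, $j\in D$, that are valid in both models. Thus $r_i=K_i^{\z}w_i$ is the same in both. So is the vector $\omega$ with $\omega_v=\E\{I(U_i=v)\prod_{j\in D\setminus\{i\}}r_j(U_j)\mid\bm Z=\z\}$, because it is the unique solution of
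\[
K_i^{\z}\omega=\E\Big\{I(Y_i\in\cdot)\prod_{j\in D\setminus\{i\}}w_j(Y_j)\ \Big|\ \bm Z=\z\Big\}.
\]
The law of $Y_i(\z)$ given $\bm Z=\z'$ is the probability measure proportional to $K_i^{\z}\diag(r_i)\,\omega$. It is therefore the same in both models.
\end{proof}

\section{Error bounds for a single network}
\label{supp:estimation}

\begin{proof}[Proof of Theorem \ref{thm:estimation}]
All expectations are conditional on $\bm U=\bm u$.

{\it Step 1: the formula is exact at $S_x$.} Fix a context $x$ for which both tables in $S_x=(T_0,T_1,H_0,H_1)$ are regular. Let $A$ be the empirical table of $(u_j,u_{l_j},u_{m_j})$ over its sources. Let $C_{s,t}$ be the matrix of grouped probabilities of $\bar K_s^{x,t}$, let $\Pi_t=\diag\pi_t(x,\cdot)$, and define $c_t\in\R^k$ by
\[
c_t(v)=N_x^{-1}\sum_{j:X_j=x}I(u_j=v)\,\bar K_4^{x,t}\varphi(u_{i_j}).
\]
Then $T_t=(C_{1,t}\Pi_t\otimes C_{2,t}\otimes C_{3,t})A$ and $H_t=C_{1,t}\Pi_tc_t$. The two-way margins of $T_t$ are invertible, so the $C_{s,t}$ are invertible. By Lemma \ref{lem:basis}(a), $A$ is regular and $\B(T_t)=C_{1,t}\Pi_t\B(A)$. Since $\Pi_0+\Pi_1=I$,
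\[
\one^\top\{\B(T_0)+\B(T_1)\}=\one^\top\B(A),\qquad\B(T_t)^{-1}H_t=\B(A)^{-1}c_t.
\]
Hence $F(S_x)=\one^\top(c_1-c_0)$. This lies in $[-1,1]$, and it is within $2\eta$ of the average effect over the sources in context $x$.

{\it Step 2: a Lipschitz bound.} The vectors with entries in $[0,1]$ whose two tables are at least $\delta/2$ from every non-regular table form a compact set. The gradient of $F$ is bounded on it. If the tables in $S_x$ are at least $\delta$ from every non-regular table, it follows that
\[
|\bar F(\widehat S_x)-F(S_x)|\le C_1\|\widehat S_x-S_x\|_1,
\]
where $C_1$ depends only on $k$ and $\delta$. Indeed, the mean value theorem gives this when the norm is at most $\delta/2$, and otherwise the left side is at most $2$. The remaining contexts contribute at most $2\nu_\delta$ to the error. Therefore
\begin{equation}
|\widehat\iota-\iota|\le2\nu_\delta+2\eta+\frac{C_1}N\sum_xN_x\|\widehat S_x-S_x\|_1 .
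\label{eq:error}
\end{equation}

{\it Step 3: sampling error.} Fix one of the $2(k^3+k)$ coordinates, and let $\chi_j\in[0,1]$ be the contribution of source $j$ to it. Let $\mu_j(x,t)$ be its mean when $Z_j=t$ and the four outcomes are drawn independently from the kernels $\bar K^{x,t}_s$. Let $\mu_j(x)=\sum_t\pi_t(x,u_j)\mu_j(x,t)$. This coordinate of $N_x(\widehat S_x-S_x)$ is
\[
\sum_jI(X_j=x)\Big[\{\chi_j-\E(\chi_j\mid\bm Z)\}+\{\E(\chi_j\mid\bm Z)-\mu_j(x,Z_j)\}+\{\mu_j(x,Z_j)-\mu_j(x)\}\Big].
\]
We treat the three terms separately, each multiplied by $I(X_j=x)$. The middle terms sum to at most $4\eta N_x$ in absolute value. For unlinked sources $j$ and $j'$, the first terms are centered and independent given $\bm Z$. Their third terms are also orthogonal, since that of $j$ is centered given $\bm Z_{-j}$ and that of $j'$ is a function of $\bm Z_{-j}$. Each of these terms is bounded by $I(X_j=x)$. The first and third sums thus have second moment at most $d\,\E N_x$. By the Cauchy--Schwarz inequality,
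\[
\sum_x(d\,\E N_x)^{1/2}\le(d|\mathcal X|N)^{1/2}.
\]
Summing over coordinates and substituting in \eqref{eq:error} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
The proof of Theorem \ref{thm:estimation} needs only the number of sources to be finite. For fixed $R$, both $d$ and $|\mathcal X|$ are bounded. By the ergodic theorem, $N_x/N\to P(X_0=x)$ almost surely, and the empirical table $A$ of context $x$ converges to the law of $(U_0,U_{l_0},U_{m_0})$ given $X_0=x$. The tables in $S_x$ therefore converge to limits $T_t^R(x)$.

In (a), these limits are the regular tables in the statement. For small $\delta$, we then have $\nu_\delta=0$ with probability tending to one, and Theorem \ref{thm:estimation} gives the rate.

In (b), the martingale convergence theorem and $\eta\to0$ show that $T_t^R(X_0)$ converges almost surely, as $R\to\infty$, to the corresponding table given $\bm Z_{-0}$. Let $\delta_*$ be the smaller of the two distances from these limits to the set of non-regular tables. It is positive almost surely. For every $\delta>0$, Theorem \ref{thm:estimation} gives
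\[
\limsup_{R\to\infty}\limsup_{N\to\infty}\E|\widehat\iota-\iota|\le2P(\delta_*\le\delta).
\]
The left side does not depend on $\delta$, so it is zero. A diagonal choice of $R_N$ completes the proof.
\end{proof}

\end{document}
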